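\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\U}{\mathcal{U}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Om}{\Omega}

\begin{document}

\title[Ideals that determine the limit of Green functions]{Ideals that determine the limit of multipole pluricomplex Green functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega\subset\C^n$ be a bounded hyperconvex domain, and let $N$ poles collide at $0\in\Omega$ so that their vanishing ideals converge to $\I$. Magn\'usson, Rashkovskii, Sigurdsson and Thomas proved that the pluricomplex Green functions converge to $G_\I$ exactly when $\I$ is a complete intersection. We show that if $n=2$, or more generally if $\I$ has embedding dimension at most $2$, the limit need not be specified: convergence of the ideals to $\I$ forces the Green functions to converge, to any function at all, only when $\I$ is a complete intersection. Every other such ideal carries a continuum of limits, with pairwise inequivalent singularities. The bound on the dimension is optimal: for every $n\ge3$ there are ideals of embedding dimension $3$ which force convergence and are not complete intersections.
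\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Definitions}

This paper asks when the limit of Green functions with colliding poles can be read off from the limit of the ideals of the poles. Throughout, $\Om\subset\C^n$ is a bounded hyperconvex domain containing $0$, and $\M_0$ is the maximal ideal at $0$. All ideals $\I\subset\O(\Om)$ have a finite zero set $V(\I)$ and finite length $\ell(\I)=\dim\O(\Om)/\I$.

If $\psi_1,\dots,\psi_r$ generate $\I$, its Green function \cite{RS} is
$$
G_\I:=\sup\{u\in PSH_-(\Om):\ u\le\max_i\log|\psi_i|+O(1)\text{ near }V(\I)\}.
$$
It tends to $0$ at $\partial\Om$ and equals $\max_i\log|\psi_i|+O(1)$ near $V(\I)$. For the ideal $\I(S)$ of a finite set $S$, we get the Green function $G_S$ with simple poles on $S$.

We normalize $d^c$ by $(dd^c\log\|z\|)^n=\delta_0$. When $V(\I)=\{0\}$, we have $(dd^cG_\I)^n=e(\I)\delta_0$, where $e(\I)$ is the Hilbert-Samuel multiplicity. Such an ideal is a \emph{complete intersection} if its germ at $0$ has $n$ generators, or equivalently if $e(\I)=\ell(\I)$.

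Convergence of ideals is understood in the Douady space, see Section~\ref{ideals}. Our starting point is the main theorem of Magn\'usson, Rashkovskii, Sigurdsson and Thomas.

\begin{theorem}[{\cite[Theorem 1.11]{MRST}, see also \cite{RT}}]
\label{mrst}
Suppose that $\I(S_j)\to\I$, with $V(\I)=\{0\}$. Then $G_{S_j}\to G_\I$, locally uniformly on $\Om\setminus\{0\}$, if and only if $\I$ is a complete intersection.
\end{theorem}

For the other ideals, this excludes one candidate for the limit, namely $G_\I$, whose mass is too large. It leaves open the possibility that $G_{S_j}$ always converges to some other function attached to $\I$.

\begin{defn}
Let $V(\I)=\{0\}$ and $\ell(\I)=N$. The ideal $\I$ is \emph{smoothable} if $\I(S_j)\to\I$ for some sets $S_j$ of $N$ points. The \emph{cluster set} $\G(\I)$ consists of all the limits, locally uniform on $\Om\setminus\{0\}$, of sequences $G_{S_j}$ such that $\I(S_j)\to\I$. A smoothable ideal $\I$ is \emph{determining} if $G_{S_j}$ converges whenever $\I(S_j)\to\I$.
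\end{defn}

By \cite[Theorem 3.1]{RT}, one may equally well use convergence in $L^1_{\rm loc}$ here. By compactness, and by interlacing sequences, $\I$ is determining exactly when $\G(\I)$ has one element.

Later work has dealt with the convergence of a given family of poles. Rashkovskii and Thomas \cite{RT} proved convergence when all the powers $\I(S_j)^p$ converge, and identified the limit. Nguyen Quang Dieu and Thomas \cite{DT} allowed several limit points. Duong Quang Hai and Thomas \cite{HT1,HT2} studied three and four poles in $\C^2$. Nivoche \cite{Ni} related homothetic families to Nagata's conjecture. The three-pole computation of \cite[Theorem 1.12]{MRST} shows that $\M_0^2$ is not determining in $\C^2$. To our knowledge, beyond complete intersections, the question had been decided only in examples of this kind.

\subsection{Main results}

The \emph{embedding dimension} of $\I$ is $\dim\M_0/(\M_0^2+\I)$. It is always at most $n$.

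\begin{theorem}
\label{main}
Let $n\ge2$, and let $\I$ be an ideal with $V(\I)=\{0\}$ and embedding dimension at most $2$. Then $\I$ is smoothable, and the following are equivalent:
\begin{enumerate}
\item[(i)] $\I$ is a complete intersection;
\item[(ii)] $\G(\I)=\{G_\I\}$;
\item[(iii)] $\I$ is determining;
\item[(iv)] any two elements of $\G(\I)$ differ by $O(1)$ near $0$;
\item[(v)] $\G(\I)$ is at most countable.
\end{enumerate}
When $n=2$, the set $\G(\I)$ is compact and connected in $L^1_{\rm loc}(\Om)$.
\end{theorem}

The equivalence of (i) and (ii) is Theorem~\ref{mrst}. The new implications come from a gap which can be seen on a single analytic disc.

For a nonconstant holomorphic germ $\gamma:(\C,0)\to(\C^n,0)$, let $\nu_\gamma(g)$ be the Lelong number of $g\circ\gamma$ at $0$. For holomorphic $f$, let $\nu_\gamma(f)$ be the order of vanishing of $f\circ\gamma$, and let $\nu_\gamma(\I):=\min_{f\in\I}\nu_\gamma(f)$.

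\begin{theorem}
\label{gap}
Let $\I$ be as in Theorem~\ref{main}, of length $N$, and not a complete intersection. Then there are a germ $\gamma$ and functions $g_1,g_2\in\G(\I)$ such that
$$
\nu_\gamma(g_1)\le\nu_\gamma(\I)-\frac1{N+1},\qquad \nu_\gamma(g_2)\ge\nu_\gamma(\I).
$$
\end{theorem}

Both theorems are proved in Section~\ref{nonconv}.

\subsection{Examples}

The hypothesis on the embedding dimension cannot be relaxed.

\begin{theorem}
\label{three}
Let $n\ge3$. For $s=9$, and for infinitely many other integers $s$, there is a smoothable ideal $\I$ with $V(\I)=\{0\}$, of length $s^3$ and embedding dimension $3$, which is not a complete intersection and satisfies
$$
\G(\I)=\{G_\K\},\qquad \K:=\langle z_1^s,z_2^s,z_3^s,z_4,\dots,z_n\rangle .
$$
\end{theorem}

The proof is given in Section~\ref{example}. For $n=3$ and $s=9$, it yields an ideal $\M_0^{16}\subset\I\subset\M_0^{15}$ of length $729$. Whenever $\I(S_j)\to\I$, the functions $G_{S_j}$ converge to $9\,G_{\{0\}}$, although $G_\I\le15\,G_{\{0\}}$.

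Since all our ideals are principal when $n=1$, Theorems~\ref{main} and~\ref{three} settle the matter in every dimension.

\begin{cor}
The determining ideals of $\O(\Om)$ are exactly the complete intersections if and only if $n\le2$.
\end{cor}

It is asked in \cite[Section 1.5]{MRST} whether one can naturally attach to $\I$ a plurisubharmonic function $h_\I$ with $(dd^ch_\I)^n=\ell(\I)\delta_0$. The most obvious candidate is $\lim_{\I(S)\to\I}G_S$. In $\C^2$ this limit exists only for complete intersections. In higher dimension it exists for some other ideals as well.

\subsection{Open questions}

We do not have a description of all determining ideals for $n\ge3$. Does Theorem~\ref{main} extend to ideals in the linkage class of a complete intersection? And for $n=2$, is $G_\I$ always the largest plurisubharmonic minorant of the family $\G(\I)$?

\subsection{Origins of the methods}

Bounding a limit of Green functions from below by limits of elements of $\I(S_j)^p$ is the method of \cite{RT}. Deforming an ideal of codimension two through its Hilbert-Burch matrix is classical, see \cite{Sch}.

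In Section~\ref{example} we use the map that sends a finite set to its ideal of leading forms, which Erman and Velasco \cite{EV} used to study smoothability. The idea that cones over general sets of points have few deformations of negative weight goes back to Pinkham \cite{Pi}. Our configurations are built on the interpolation lattices of Chung and Yao \cite{CY}. The role of $n$-th powers for homothetic families is discussed in \cite{Ni}.

\section{Convergence of ideals}
\label{ideals}

\subsection{The Douady space}

For an open set $U\subset\C^n$, let $H_N(U)$ be the Douady space of subspaces of $U$ of length $N$. We identify a subspace with its ideal. The space $H_N(U)$ is an open subset, in the classical topology, of the Hilbert scheme $H_N(\C^n)$ of ideals of codimension $N$ in $\C[z]$. It is metrizable and invariant under changes of coordinates, and flat proper families define continuous maps into it. We use three standard facts.

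\begin{enumerate}
\item[(D1)] If $\J_j\to\J$, then the zero sets converge. If $B$ is a ball with $V(\J)\cap\partial B=\emptyset$, then $\J_j|_B\to\J|_B$.
\item[(D2)] If $B$ is a ball and $\J_j\to\J$ in $H_N(B)$, then every $h\in\J^p\subset\O(B)$ is a locally uniform limit of functions $h_j\in\J_j^p$. For $p=1$ this is in \cite[Proposition 3.1]{MRST}, and one takes sums of products for the general case.
\item[(D3)] If $U\subset\C^2$, then $H_N(U)$ is a complex manifold, and the ideals $\I(S)$ form the complement of a nowhere dense analytic subset \cite{Fo}.
\end{enumerate}

\subsection{Ideals of embedding dimension at most two}
\label{planar}

Let $\I$ be as in Theorem~\ref{main}, of length $N$. Choose local coordinates $(x,y,z'')\in\C^2\times\C^{n-2}$ at $0$ such that the components of $z''$ belong to $\I$. Let $\Sigma\Subset\Om$ be a small ball about $0$ in the surface $\{z''=0\}$. We shrink it when needed.

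Write $\O_2=\C\{x,y\}$, with maximal ideal $\m$. Then $\I=I+\langle z''\rangle$ for an ideal $I\subset\O_2$ of length $N$. If $\I$ is not a complete intersection, then $I$ needs at least three generators.

We embed $H_N(\Sigma)$ in $H_N(\Om)$ by $J\mapsto J+\langle z''\rangle$, and extend functions of $(x,y)$ so that they do not depend on $z''$. By (D3), every element of $H_N(\Sigma)$ is a limit of ideals $\I(S)$ with $S\subset\Sigma$. In particular $\I$ is smoothable. Let $\G_\Sigma(\I)\subset\G(\I)$ be the set of limits obtained from sets $S_j\subset\Sigma$.

We recall the Hilbert-Burch theorem \cite[Theorem 20.15]{Ei}. Let $F_1,\dots,F_r$ generate $I$. The relations among the $F_i$ form a free module of rank $r-1$. Take a basis of it as the columns of an $r\times(r-1)$ matrix $M$. After one column is multiplied by a unit, the $F_i$ are the signed maximal minors of $M$. If the system of generators is minimal, the entries of $M$ lie in $\m$.

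\begin{lemma}
\label{hb}
Let $M_t$ be a matrix, holomorphic near $\overline\Sigma$, which depends holomorphically on $t\in\C^m$, with $M_0=M$. Let $I_t$ be the ideal of its maximal minors on $\Sigma$. Then $I_t\in H_N(\Sigma)$ for small $t$, and $I_t\to I$ as $t\to0$.
\end{lemma}

\begin{proof}
For $t$ in a small ball $W$, the minors have no common zero near $\partial\Sigma$. So they define a subspace $Z\subset\Sigma\times W$ which is finite over $W$, and $Z$ and its fibres have codimension $2$. By the converse part of the Hilbert-Burch theorem, the complex $0\to\O^{r-1}\to\O^r\to\O$ given by $M_t$ and its minors resolves $\O_Z$, and remains exact on every fibre. Hence $Z$ is flat over $W$.
\end{proof}

\section{General inequalities}
\label{ineq}

\subsection{Limit functions}

Recall that
\begin{equation}
\label{rough}
\sum_{a\in S}G_{\{a\}}\le G_S\le\min_{a\in S}G_{\{a\}},
\end{equation}
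and that $G_S$ depends continuously on its poles as long as they are distinct (\cite{Le}, see also \cite[Proposition 1.2]{DT}). So the functions $G_S$, for sets of $N$ poles in a fixed compact subset of $\Om$, are relatively compact in $L^1_{\rm loc}(\Om)$.

Suppose the $N$ points of $S_j$ tend to $0$ and $G_{S_j}\to g$ in $L^1_{\rm loc}$. By \cite[Theorem 3.1]{RT}, the convergence is locally uniform on $\Om\setminus\{0\}$ and $(dd^cg)^n=N\delta_0$. In particular $g$ is continuous on $\Om\setminus\{0\}$.

Let $\mathcal P_N$ be the class of functions $g\in PSH_-(\Om)$ which are locally bounded off $0$, tend to $0$ at $\partial\Om$ and to $-\infty$ at $0$, and satisfy $(dd^cg)^n=N\delta_0$. By the above and \eqref{rough}, $\G(\I)\subset\mathcal P_N$ when $\ell(\I)=N$.

\begin{lemma}
\label{dom}
Let $u,g\in\mathcal P_N$. If $(1+\eta)u\le g+O(1)$ near $0$ for each $\eta>0$, then $u=g$.
\end{lemma}

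\begin{proof}
The inequality $(1+2\eta)u-\eta\le g$ holds near $0$ and near $\partial\Om$. Since $g$ is maximal off $0$, it holds everywhere. So $u\le g$. Two ordered solutions of $(dd^cu)^n=N\delta_0$ with zero boundary values coincide, by \cite[Lemma 6.3]{Ra}.
\end{proof}

\subsection{Lower estimates}

\begin{lemma}
\label{lower}
Suppose that the points of $S_j$ tend to $0$, and that $G_{S_j}\to g$ locally uniformly on $\Om\setminus\{0\}$. Let $h_j$ be holomorphic on a fixed neighborhood of $0$, vanish to order at least $p$ on $S_j$, and converge uniformly to $h$. Then $\log|h|\le p\,g+O(1)$ near $0$.
\end{lemma}

\begin{proof}
Fix a small ball $B$ about $0$. There is $C$ such that $\frac1p\log|h_j|-C<G_{S_j}$ near $\partial B$ for all large $j$. The function equal to $\max(G_{S_j},\frac1p\log|h_j|-C)$ on $B$ and to $G_{S_j}$ elsewhere competes in the definition of $G_{S_j}$. So $\frac1p\log|h_j|-C\le G_{S_j}$ on $B$, and we let $j\to\infty$.
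\end{proof}

In the rest of this section, $\I$, $I$ and $\Sigma$ are as in Section~\ref{planar}. The next two lemmas allow us to approach $I$ through ideals which are not radical.

\begin{lemma}
\label{lower2}
Let $J_k\to I$ in $H_N(\Sigma)$, and let $h_k\in J_k^p\subset\O(\Sigma)$ converge locally uniformly to $h$. Then there is $g\in\G_\Sigma(\I)$ with $\log|h|\le p\,g+O(1)$ near $0$.
\end{lemma}

\begin{proof}
By (D3) and (D2), we can find $S_k\subset\Sigma$ whose ideal is within distance $1/k$ of $J_k$, and $\tilde h_k\in\O(\Sigma)$ vanishing to order at least $p$ on $S_k$, with $|\tilde h_k-h_k|<1/k$ on $\frac12\Sigma$. Pass to a subsequence along which $G_{S_k}$ converges, and apply Lemma~\ref{lower}.
\end{proof}

\subsection{Upper estimate along a disc}

\begin{lemma}
\label{upper}
Let $J_k\to I$ in $H_N(\Sigma)$, and let $\gamma:\D\to\Sigma$ be holomorphic with $\gamma^{-1}(0)=\{0\}$. Assume that
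\begin{enumerate}
\item $J_k$ is generated by two functions near each point of $\gamma(\D)$;
\item the pull-back of $J_k$ by $\gamma$ is generated by a function with exactly $\mu$ zeros $\zeta_{k,1},\dots,\zeta_{k,\mu}$, counted with multiplicity, which tend to $0$ as $k\to\infty$.
\end{enumerate}
Then there is $g\in\G_\Sigma(\I)$ with $g(\gamma(\zeta))\le\mu\log|\zeta|$ on $\D$.
\end{lemma}

\begin{proof}
Fix $k$ and put $\J_k=J_k+\langle z''\rangle$. Choose sets $S_{k,l}\subset\Sigma$ such that, as $l\to\infty$, we have $\I(S_{k,l})\to\J_k$ and $G_{S_{k,l}}$ tends in $L^1_{\rm loc}$ to some $u_k\in PSH_-(\Om)$.

Let $B$ be a small ball about a point $\gamma(\zeta_{k,i})$. On $B$ we have $G_{S_{k,l}}\le G^B_{S_{k,l}\cap B}$, where the superscript indicates Green functions of the domain $B$. By (1), (D1) and Theorem~\ref{mrst} applied in $B$, the right hand side tends to the Green function of $\J_k|_B$. So $u_k$ is at least as singular as $\J_k$ at that point. By (2) and the Schwarz lemma for subharmonic functions,
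$$
u_k(\gamma(\zeta))\le b_k(\zeta):=\sum_{i=1}^\mu\log\left|\frac{\zeta-\zeta_{k,i}}{1-\bar\zeta_{k,i}\zeta}\right|.
$$

Let $(\tau_m)$ be a dense sequence in $\D\setminus\{0\}$. We have $\limsup_lG_{S_{k,l}}\le u_k$ at every point \cite[Theorem 3.2.13]{Ho}. So we can choose $S_k=S_{k,l(k)}$, with ideal within distance $1/k$ of $\J_k$, such that
$$
G_{S_k}(\gamma(\tau_m))\le\max(b_k(\tau_m),-k)+1/k,\qquad m\le k.
$$
A subsequence of $G_{S_k}$ converges to some $g\in\G_\Sigma(\I)$. This function satisfies the required inequality at every $\tau_m$, hence everywhere by continuity.
\end{proof}

\section{Non-convergence in embedding dimension two}
\label{nonconv}

We keep the notation of Section~\ref{planar} and deform a Hilbert-Burch matrix of $I$ in two ways. Moving one column gives a lower bound for one limit function. Moving all rows but two gives an upper bound for another.

\subsection{Moving one column}

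\begin{prop}
\label{column}
Suppose that $I$ needs $r\ge3$ generators. Then there is an ideal $K\subset\O_2$ with two generators such that $I\subsetneq K\subset\m$ and the following holds. For all $f\in I$ and $a\in K$, there is $g\in\G_\Sigma(\I)$ with
$$
N\log|f|+\log|a|\le(N+1)\,g+O(1)\quad\text{near }0.
$$
\end{prop}

\begin{proof}
Let $c_1,\dots,c_{r-1}\in\m\O_2^r$ be the columns of the matrix $M$ of a minimal system of generators. For $u,v\in\O_2^r$ put
$$
\omega(u,v):=\det(u,v,c_2,\dots,c_{r-1}),
$$
so that $I=\{\omega(c_1,u):u\in\O_2^r\}$.

Let $\Lambda$ be the module of row vectors $\lambda\in\O_2^r$ with $\lambda c_j=0$ for $2\le j\le r-1$. It is the kernel of a map of free modules over a regular local ring of dimension $2$, so it is free. Its rank is $2$. Let $\lambda_1,\lambda_2$ be a basis, and set
$$
K:=\{\lambda c_1:\lambda\in\Lambda\}=\langle\lambda_1c_1,\lambda_2c_1\rangle\subset\m .
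$$

At a point $z\ne0$ close to $0$, the vectors $c_j(z)$ are independent. By coherence, $\lambda_1(z),\lambda_2(z)$ is then a basis of the annihilator of $c_2(z),\dots,c_{r-1}(z)$. Therefore
\begin{equation}
\label{factor}
\omega(u,v)=\varphi\cdot\big((\lambda_1u)(\lambda_2v)-(\lambda_2u)(\lambda_1v)\big),
\end{equation}
where $\varphi$ is holomorphic and zero-free off the origin. By Hartogs' theorem $\varphi$ extends across $0$, so $I\subset K$. The inclusion is strict because $K$ has two generators.

Now write $f=\omega(c_1,v)$ and $a=\lambda c_1$ with $\lambda\in\Lambda$. Replace the column $c_1$ by $c_1-tv$. The new ideal of minors $I_t$ is generated by the functions $\omega(c_1-tv,u)$, and $I_t\to I$ by Lemma~\ref{hb}. We claim that, for small $t\ne0$,
\begin{equation}
\label{ht}
h_t:=f^N\cdot\lambda(c_1-tv)\in I_t^{N+1}.
\end{equation}
It is enough to check this on germs.

At a point $z\neq0$, formula \eqref{factor} shows that $I_t$ is generated by $\lambda_1(c_1-tv)$ and $\lambda_2(c_1-tv)$. So it contains $\lambda(c_1-tv)$. It also contains $f=\omega(c_1-tv,v)$, and \eqref{ht} holds at $z$.

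At the origin we use the identity $tf=\omega(c_1-tv,c_1)$. The entries of $c_1$ lie in $\m$, so $f\in\m I_t$. The germ of $I_t$ at $0$ has length at most $N$, so it contains $\m^N$. Hence $f^N\in\m^NI_t^N\subset I_t^{N+1}$.

This proves \eqref{ht}. Since $h_t\to f^Na$, Lemma~\ref{lower2} gives the result.
\end{proof}

\subsection{Moving all rows but two}

\begin{prop}
\label{rows}
Let $\gamma:(\C,0)\to(\Sigma,0)$ be a nonconstant germ, and let $\mathfrak p=\{f\in\O_2:f\circ\gamma=0\}$. Suppose that the image of $I$ in $\O_2/\mathfrak p$ is generated by two elements. Then there is $g\in\G_\Sigma(\I)$ with $\nu_\gamma(g)\ge\nu_\gamma(I)$.
\end{prop}

\begin{proof}
Let $\mu=\nu_\gamma(I)$. By hypothesis, $I$ has generators $F_1,\dots,F_r$, $r\ge3$, not necessarily minimal, with $F_3,\dots,F_r\in\mathfrak p$ and $\nu_\gamma(F_1)=\mu$. Then $\theta:=(F_2\circ\gamma)/(F_1\circ\gamma)$ is holomorphic at $0$. Let $M$ be the matrix associated with these generators, with rows $\rho_1,\dots,\rho_r$.

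After rescaling the parameter, $\gamma$ maps a neighborhood of $\overline\D$ into $\Sigma$, and $F_1\circ\gamma$ vanishes there only at $0$. The relation $\sum F_i\rho_i=0$ gives
\begin{equation}
\label{prop}
\rho_1\circ\gamma=-\theta\cdot(\rho_2\circ\gamma).
\end{equation}

Add a small constant $(r-2)\times(r-1)$ matrix $A$ to the last $r-2$ rows of $M$. Let $\rho_i^A$ be the rows of the new matrix, $F_i^A$ its signed maximal minors, and $I_A$ the ideal they generate. The first two rows have not changed, so \eqref{prop} gives
$$
F_2^A\circ\gamma=\theta\cdot(F_1^A\circ\gamma),\qquad F_i^A\circ\gamma=0\quad(i\ge3).
$$
Thus the pull-back of $I_A$ is generated by $F_1^A\circ\gamma$. By Hurwitz's theorem, this function has exactly $\mu$ zeros in $\D$, and they tend to $0$ with $A$.

The $(r-2)\times(r-1)$ matrices of rank less than $r-2$ form a variety of codimension $2$, while $\D$ has dimension $1$. So for almost every $A$, the rows $\rho_3^A,\dots,\rho_r^A$ are independent at every point of $\gamma(\D)$. Near such a point, the relation $\sum F_i^A\rho_i^A=0$ can be solved for $F_3^A,\dots,F_r^A$. Hence $I_A$ is generated there by $F_1^A$ and $F_2^A$.

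Take a sequence of such matrices $A$ tending to $0$, and apply Lemmas~\ref{hb} and~\ref{upper}.
\end{proof}

\subsection{Proof of Theorem \ref{gap}}

Let $K$ be given by Proposition~\ref{column}. We claim that there are a germ $\gamma$ satisfying the hypothesis of Proposition~\ref{rows} and an element $a\in K$ such that
\begin{equation}
\label{strict}
\nu_\gamma(a)<\nu_\gamma(I).
\end{equation}

\emph{Case 1: $I\subset\m K$.} Take $\gamma(\zeta)=(\zeta,0)$. Every ideal of $\O_2/\mathfrak p=\C\{x\}$ is principal, and $\nu_\gamma(I)\ge1+\nu_\gamma(K)$.

\emph{Case 2: $I\not\subset\m K$.} An element $a'\in I\setminus\m K$ can be taken as one of two generators of $K$, say $K=\langle a',a\rangle$. Then $I=\langle a'\rangle+aJ$, where $J:=\{h:ha\in I\}$. We have $I\subset J$, and $J\subset\m$ because $I\ne K$. So $J+\langle x\rangle=\langle x,y^c\rangle$ for some $c\ge1$.

Put $\psi:=a'+xa$. The ideal $\langle\psi,a\rangle=K$ has an isolated zero at the origin. So $\{\psi=0\}$ is a curve through $0$, and $a$ does not vanish identically on any of its branches. Let $\gamma$ parametrize one branch. We have
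$$
I+\langle\psi\rangle=\langle\psi\rangle+a\,(J+\langle x\rangle)=\langle\psi,\ xa,\ y^ca\rangle .
$$
Since $\psi\in\mathfrak p$, the image of $I$ in $\O_2/\mathfrak p$ is generated by $xa$ and $y^ca$. This also gives \eqref{strict}, and the claim is proved.

Let $\mu=\nu_\gamma(I)=\nu_\gamma(\I)$, and choose $f\in I$ with $\nu_\gamma(f)=\mu$. Proposition~\ref{column} gives $g_1\in\G_\Sigma(\I)$ with
$$
(N+1)\,\nu_\gamma(g_1)\le N\mu+\nu_\gamma(a)\le(N+1)\mu-1.
$$
Proposition~\ref{rows} gives $g_2\in\G_\Sigma(\I)$ with $\nu_\gamma(g_2)\ge\mu$. \qed

\subsection{Proof of Theorem \ref{main}}

We first show that $\G_\Sigma(\I)$ is compact and connected. Let $(W_k)$ be a decreasing basis of connected open neighborhoods of $I$ in the manifold $H_N(\Sigma)$. By (D3), the radical ideals in $W_k$ form a nonempty connected set. The corresponding functions $G_S$ therefore form a connected, relatively compact subset of $L^1_{\rm loc}(\Om)$. Call its closure $\mathcal C_k$.

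Then $\G_\Sigma(\I)=\bigcap_k\mathcal C_k$. This is a decreasing intersection of compact connected sets, so it is compact and connected. When $n=2$ it equals $\G(\I)$.

By Theorem~\ref{mrst}, (i) implies (ii). Clearly (ii) implies (iii), and (iii) implies (iv) and (v). By Lemma~\ref{dom}, distinct elements of $\G(\I)$ never differ by $O(1)$, so (iv) implies (iii).

Finally, suppose that (i) fails. By the proof of Theorem~\ref{gap}, the connected metric space $\G_\Sigma(\I)$ has at least two points. It is therefore uncountable, and (v) fails. \qed

\section{Example: determining ideals of embedding dimension three}
\label{example}

We will find an ideal which can only be approached by sets that are, after rescaling, close to very general configurations. Until the last step we work in $\C^3$. We write $P_j$ for the polynomials of degree at most $j$, and $\partial_\xi$ for the derivative in the direction $\xi\in\C^3$.

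Fix integers $q\ge11$ and $k$ such that
\begin{equation}
\label{range}
2q\le k\le2+(q-1)\kappa,\qquad\text{where }\kappa:=\left\lfloor\frac{q-3}4\right\rfloor,
\end{equation}
and put
$$
d:=q-2,\qquad N:=\binom q3+k=\dim P_{d-1}+k .
$$

The number $N$ can be a cube. For $q=17$ and $k=49$ we get $d=15$ and $N=680+49=9^3$. More generally, for an integer $s$, write $6^{1/3}s=q-1+\theta$ with $q\in\Z$ and $0\le\theta<1$. Then $s^3-\binom q3=\theta q^2/2+O(q)$. So \eqref{range} holds with $N=s^3$ whenever $s$ is large and $\frac15\le\theta\le\frac25$. Since $6^{1/3}$ is irrational, there are infinitely many such $s$.

\subsection{Motions which preserve the leading forms}

For a finite set $S\subset\C^3$, let $V_S:=\{F\in P_d:F|_S=0\}$. Call a family of vectors $(\xi_a)_{a\in S}$ \emph{neutral} if for every $F\in V_S$ there is $Q\in P_{d-1}$ with
\begin{equation}
\label{neutral}
Q(a)=\partial_{\xi_a}F(a)\quad\text{for all }a\in S.
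\end{equation}
Neutral families form a vector space. It contains the \emph{trivial} families $\xi_a=v+\lambda a$, with $v\in\C^3$ and $\lambda\in\C$. Indeed, by Euler's identity one can take $Q(z)=\partial_{v+\lambda z}F(z)-\lambda d\cdot F(z)$.

\begin{prop}
\label{rigid}
There is a set $S\subset\C^3$ of $N$ points such that restriction to $S$ is injective on $P_{d-1}$ and maps $P_d$ onto $\C^S$, and such that every neutral family on $S$ is trivial.
\end{prop}

\subsubsection{The configuration}

By \eqref{range} we can write $k=k_1+\dots+k_q$ with $k_1=2$ and $2\le k_i\le\kappa$. Take affine functions $L_1,\dots,L_q$ such that any three of the planes $\Pi_i=\{L_i=0\}$ meet in a single point $a_{ijl}$, called a \emph{vertex}, and no four of them meet. Choose sets $T_i\subset\Pi_i$ of $k_i$ points lying on no other plane. Let $T=\bigcup T_i$, and let $S$ consist of $T$ and the $\binom q3$ vertices.

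Put $L=\prod L_i$. Each of the polynomials $L/(L_iL_jL_l)$ is nonzero at exactly one vertex. So they form a basis of $P_{d-1}$, and an element of $P_{d-1}$ is determined by its values at the vertices, which are arbitrary.

It follows that the elements of $P_d$ which vanish at all vertices form a space of dimension $\binom q2$. The polynomials $L/(L_iL_j)$ belong to it. They are independent, as one sees on the lines $\Pi_i\cap\Pi_j$. Let $E$ be the set of pairs $ij=\{i,j\}$ of distinct indices. The space in question thus consists of the polynomials
$$
F_w:=\sum_{ij\in E}w_{ij}\frac L{L_iL_j},\qquad w\in\C^E .
$$

For $b\in\Pi_i$ on no other plane, define $Y(b)\in\C^E$ by $Y(b)_{ij}=1/L_j(b)$ for $j\ne i$, the other entries being $0$. With the standard bilinear pairing on $\C^E$,
\begin{equation}
\label{value}
F_w(b)=\langle w,Y(b)\rangle\prod_{j\ne i}L_j(b).
\end{equation}
So $V_S=\{F_w:\langle w,Y(b)\rangle=0\text{ for all }b\in T\}$.

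Let $E_i'$ be the set of pairs not containing $i$. Let $U_i\subset\C^{E_i'}$ be the span of the restrictions $Y(b)|_{E_i'}$, $b\in T\setminus T_i$.

\begin{lemma}
\label{generic}
For a general choice of the $L_i$ and $T_i$, the following hold for every $i$.
\begin{enumerate}
\item[(a)] The vectors $Y(b)|_{E_i'}$, $b\in T\setminus T_i$, are independent.
\item[(b)] If numbers $\eta_{jl}$ $(jl\in E_i')$ and $\eta_b$ $(b\in T_i)$ satisfy
$$
\left(\frac{\eta_{jl}-\eta_b}{L_j(b)L_l(b)}\right)_{jl\in E_i'}\in U_i\quad\text{for all }b\in T_i,
$$
then they are all equal.
\item[(c)] The vectors $Y(b)$, $b\in T_i$, together with the two partial derivatives of $Y|_{\Pi_i}$ at any one point of $T_i$, are independent.
\item[(d)] With $T_1=\{b,b'\}$, the vectors $\big(L_j(b)^2/L_j(b')\big)_{j\ge2}$ and $\big(L_j(b')^2/L_j(b)\big)_{j\ge2}$ are independent modulo the three-dimensional span of the vectors $(L_j(z))_{j\ge2}$, $z\in\Pi_1$.
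\end{enumerate}
\end{lemma}

\begin{proof}
The choices of the $L_i$ and $T_i$ form an irreducible variety. Conditions (c) and (d) are Zariski open. Conditions (a) and (b) together say that a certain linear system has only its obvious line of solutions. Its unknowns are the $\eta$'s and the coefficients of the vectors spanning $U_i$. So this too is Zariski open. It is therefore enough to realize each condition separately, for one $i$ at a time.

\emph{Conditions (a) and (b).} Fix the planes. For distinct $l,m\ne i$, the function $L_l/L_m$ is not constant on $\Pi_i$. Choose $T_i$ so that none of these functions is constant on $T_i$.

Label the indices other than $i$ by $\Z/(q-1)$. To the $\nu$-th point of $T_j$, $1\le\nu\le k_j$, assign the two pairs $jl$ and $jm$, where $l=j+2\nu-1$ and $m=j+2\nu$. Since $4\kappa+1<q-1$, no pair is assigned twice, and the pair $\{0,2\kappa+1\}$ is not assigned at all.

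Let this point $b$ of $T_j$ tend to $a_{jlm}$ along the line $\{L_j=0,\ L_l=L_m\}$. Then $L_l(b)Y(b)$ tends to the vector with entries $1$ at $jl$ and $jm$, and $0$ elsewhere. Our condition is open in the vectors spanning $U_i$, and is not affected by rescaling them. So it suffices to check it for these limit vectors.

Their supports are disjoint, which gives (a). In (b), the unassigned pairs show that all the $\eta_b$, and all the $\eta_{jl}$ with $jl$ unassigned, have a common value $\eta$. For two pairs $jl$, $jm$ assigned to the same point, we get
$$
\frac{\eta_{jl}-\eta}{L_l(b)}=\frac{\eta_{jm}-\eta}{L_m(b)}\quad\text{for all }b\in T_i.
$$
Since $L_l/L_m$ is not constant on $T_i$, this forces $\eta_{jl}=\eta_{jm}=\eta$.

\emph{Condition (c).} Suppose that $\partial_\xi Y(b)=\alpha Y(b)$, with $\xi$ tangent to $\Pi_i$. Then $\partial_\xi L_j=-\alpha L_j(b)$ for all $j\ne i$. These $L_j$ span the affine functions on $\Pi_i$, so $\alpha=0$ and $\xi=0$. Thus $Y(b)$ and the two derivatives at $b$ are independent.

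The functions $1/L_j$ on $\Pi_i$ have distinct polar lines, so they are independent. Hence the values of $Y|_{\Pi_i}$ span a space of dimension $q-1\ge k_i+2$. We can therefore choose the other points of $T_i$ one at a time, preserving independence.

\emph{Condition (d).} Fix $\Pi_1$, $b$ and $b'$, and let $\mathcal A$ be the three-dimensional space of affine functions $\phi$ on $\Pi_1$. Consider five functions on $\mathcal A$: three linear coordinates, $\phi(b)^2/\phi(b')$ and $\phi(b')^2/\phi(b)$. Looking at their poles, we see that they are linearly independent. So they remain independent on $q-1\ge5$ general elements $L_j|_{\Pi_1}$ of $\mathcal A$.
\end{proof}

\subsubsection{Proof of Proposition \ref{rigid}}

Take $S$ as in Lemma~\ref{generic}. Restriction to $S$ is injective on $P_{d-1}$, because $S$ contains the vertices. By (a) and (c), the vectors $Y(b)$, $b\in T$, are independent. So $V_S$ has codimension $N$ in $P_d$, and $P_d$ maps onto $\C^S$.

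Let $(\xi_a)$ be a neutral family.

\emph{Step 1: each plane moves parallel to itself.} Fix $i$. Put $\eta_a:=\partial_{\xi_a}L_i$ for $a\in S\cap\Pi_i$, and write $\eta_{jl}$ when $a=a_{ijl}$.

Let $w$ be supported in $E_i'$ and orthogonal to $U_i$. Then $F_w\in V_S$, and $F_w=L_iF'$ with $F'=\sum_{jl\in E_i'}w_{jl}L/(L_iL_jL_l)$. The polynomial $Q$ given by \eqref{neutral} satisfies $Q(a)=\eta_aF'(a)$ on $S\cap\Pi_i$. Expanding $Q$ in our basis of $P_{d-1}$ and evaluating at the vertices, we find
$$
Q=\sum_{jl\in E_i'}\eta_{jl}\,w_{jl}\frac L{L_iL_jL_l}\quad\text{on }\Pi_i .
$$
At $b\in T_i$, the equation $Q(b)=\eta_bF'(b)$ now reads
$$
\sum_{jl\in E_i'}w_{jl}\,\frac{\eta_{jl}-\eta_b}{L_j(b)L_l(b)}=0.
$$
This holds for every $w$ orthogonal to $U_i$. By (b), $\partial_{\xi_a}L_i$ takes the same value at all $a\in S\cap\Pi_i$. Call this value $\sigma_i$.

\emph{Step 2: a condition inside each plane.} For small $\tau$, put $L_j^\tau=L_j-\tau\sigma_j$ and $a^\tau=a+\tau\xi_a$. By Step 1, $L_i^\tau(a^\tau)=0$ for all $a\in S\cap\Pi_i$.

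Let $F_w\in V_S$, let $Q$ be as in \eqref{neutral}, and define $F_w^\tau$ with the $L_j^\tau$ in place of the $L_j$. The derivative $\dot F$ of $F^\tau_w$ at $\tau=0$ lies in $P_{d-1}$, and
$$
\frac{\partial}{\partial\tau}F_w^\tau(a^\tau)\Big|_{\tau=0}=(\dot F+Q)(a),\qquad a\in S.
$$
The left hand side vanishes at the vertices, so $\dot F+Q=0$. Hence it also vanishes at each $b\in T_i$.

Differentiating \eqref{value} and using $\langle w,Y(b)\rangle=0$, we get $\langle w,\dot Y(b)\rangle=0$, where
$$
\dot Y(b)_{ij}=\frac{\sigma_j-\partial_{\xi_b}L_j}{L_j(b)^2}\quad(j\ne i),\qquad \dot Y(b)|_{E_i'}=0 .
$$
As $F_w\in V_S$ was arbitrary, $\dot Y(b)$ lies in the span of $Y(T)$. Restricting to $E_i'$ and using (a), we obtain
\begin{equation}
\label{span}
\dot Y(b)\in\operatorname{Span}Y(T_i)\quad\text{for all }b\in T_i .
\end{equation}

\emph{Step 3: conclusion.} Let $T_1=\{b,b'\}$. Subtracting a constant family, we may assume that $\xi_b=0$. Then $\sigma_1=0$, so $\xi_{b'}$ is tangent to $\Pi_1$. By \eqref{span} at $b$ and $b'$, there are constants $\alpha,\beta,\alpha',\beta'$ such that, for all $j\ge2$,
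$$
\sigma_j=\alpha L_j(b)+\beta\frac{L_j(b)^2}{L_j(b')}
=\partial_{\xi_{b'}}L_j+\alpha'L_j(b')+\beta'\frac{L_j(b')^2}{L_j(b)} .
$$
By (d), $\beta=0$. So $\sigma_j=\alpha L_j(b)$ for all $j$, including $j=1$.

The trivial family $a\mapsto\alpha(b-a)$ has these same numbers $\sigma_j$. Subtracting it, we may assume that all $\sigma_j$ are $0$. Then $\xi_a=0$ at every vertex. At a point $a\in T_i$, the vector $\xi_a$ is tangent to $\Pi_i$, and $\dot Y(a)=\partial_{\xi_a}Y(a)$. So \eqref{span} and (c) give $\xi_a=0$. \qed

\subsection{The choice of the ideal}

From now on $N=s^3$. By Proposition~\ref{rigid}, there is a set $\mathcal B$ of monomials, made up of all those of degree less than $d$ and of $k$ monomials of degree $d$, which restricts to a basis of $\C^S$ for the set $S$ found there.

Let $\U\subset H_N(\C^3)$ be the Zariski open set of ideals $\J$ such that $\mathcal B$ is a basis of $\C[z]/\J$. For $\J\in\U$ and each monomial $z^\alpha\notin\mathcal B$ of degree $d$ or $d+1$, there are unique coefficients $c_{\alpha\beta}$ with
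$$
F_\alpha:=z^\alpha-\sum_{z^\beta\in\mathcal B}c_{\alpha\beta}z^\beta\in\J .
$$
These coefficients embed $\U$ as a closed algebraic subset of an affine space. This is one of the standard charts of the Hilbert scheme \cite[Chapter 18]{MS}.

Applying the dilation $z\mapsto\lambda z$ to a subspace multiplies $c_{\alpha\beta}$ by $\lambda^{|\alpha|-|\beta|}$. We call $|\alpha|-|\beta|\ge0$ the \emph{weight} of this coordinate. Let $\pi:\U\to\U$ be the limit of these dilations as $\lambda\to0$. It sets the coordinates of positive weight equal to $0$.

Thus $\pi(\J)$ is a homogeneous ideal between $\M_0^{d+1}$ and $\M_0^d$, which records the leading forms of the $F_\alpha$ with $|\alpha|=d$. The span of $\mathcal B$ is invariant under translations. So translations preserve $\U$ and do not change $\pi(\J)$.

Let $X^\circ$ be the set of ideals $\I(S)\in\U$ such that $S$ has barycenter $0$. Let $X$ be its closure in $\U$, which is the same in the Zariski and classical topologies. Then $X$ is irreducible of dimension $3N-3$, is invariant under dilations, and contains $X^\circ$ as a Zariski open subset. The set $X_0:=\pi(X)$ is the closed irreducible subvariety of $X$ on which the coordinates of positive weight vanish. In particular its elements are smoothable.

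\begin{lemma}
\label{dimension}
$\dim X_0\ge3N-4$.
\end{lemma}

\begin{proof}
The map $S\mapsto\pi(\I(S))$ is defined on a Zariski open subset of $(\C^3)^N$. By translation invariance it takes values in $X_0$. Let $(\xi_a)$ be in the kernel of its differential at the set $S$ of Proposition~\ref{rigid}.

The $F_\alpha$ with $|\alpha|=d$ form a basis of $V_S$. Their variations $\dot F_\alpha$ in the direction $(\xi_a)$ lie in $P_{d-1}$, because the coordinates of weight $0$ are stationary. Differentiating $F_\alpha(a)=0$ gives $\dot F_\alpha(a)+\partial_{\xi_a}F_\alpha(a)=0$. So $(\xi_a)$ is neutral, hence trivial. The differential therefore has rank at least $3N-4$.
\end{proof}

For $p\ge1$ put $D_p:=s(p+2)$. Call a set $S$ of $N$ points \emph{$p$-regular} if $P_{D_p-1}$ maps onto $\C[z]/\I(S)^p$. This is a maximal rank condition on the jets of order $p-1$ at the points of $S$. So it is Zariski open, and it is invariant under translations and dilations.

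The grid $\{1,\dots,s\}^3$ is $p$-regular. To see this, let $f_i=\prod_{t=1}^s(z_i-t)$. The polynomials $z^\alpha f^\beta$ with all $\alpha_i<s$ form a basis of $\C[z]$. Those with $|\beta|\ge p$ vanish to order at least $p$ on the grid. The others have degree at most $3(s-1)+s(p-1)<D_p$.

\begin{lemma}
\label{choice}
There is $\I_0\in X_0$ with the following property. Every $\J\in X\setminus X_0$ with $\pi(\J)=\I_0$ is the ideal of a set of $N$ distinct points which is $p$-regular for all $p$.
\end{lemma}

\begin{proof}
Let $Z_p$ be the complement in $X$ of the set of $\I(S)\in X^\circ$ with $S$ $p$-regular. By the preceding remarks, $Z_p$ is a proper closed subvariety of $X$, invariant under dilations. So $\dim Z_p\le3N-4$.

The orbits of the dilations in $Z_p\setminus X_0$ have dimension $1$, and $\pi$ is constant on them. So $\pi(Z_p\setminus X_0)$ is a constructible set of dimension at most $3N-5$. By Lemma~\ref{dimension} and Baire's theorem, these countably many sets do not cover $X_0$. Take $\I_0$ outside their union.
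\end{proof}

\subsection{Proof of Theorem \ref{three}}

Let $\I\subset\O(\Om)$ be generated by $\I_0$ and $z_4,\dots,z_n$. It is smoothable, of length $N$, and $V(\I)=\{0\}$. It is contained in $\langle z_1,z_2,z_3\rangle^d+\langle z_4,\dots,z_n\rangle$. So its embedding dimension is $3$, and
$$
e(\I)\ge d^3>\binom{d+3}3\ge N .
$$
Hence $\I$ is not a complete intersection.

The set $\G(\I)$ is not empty. Let $g\in\G(\I)$, say $g=\lim G_{S_j}$ with $\I(S_j)\to\I$. We must show that $g=G_\K$.

For large $j$, the monomials of $\mathcal B$ restrict to a basis of $\C^{S_j}$, because they form a basis of $\O(\Om)/\I$. They involve only $z'=(z_1,z_2,z_3)$. So $S_j$ projects bijectively onto a set $S_j'\subset\C^3$, and $\I(S_j')\in\U$. The coefficients of a fixed polynomial in the basis $\mathcal B$ depend continuously on the ideal, so $\I(S_j')\to\I_0$.

Let $m_j$ be the barycenter of $S_j'$. Then $m_j\to0$, and $\I(S_j'-m_j)\to\I_0$ in $X$. In terms of the coordinates $c_{\alpha\beta}^{(j)}$ of $\I(S_j'-m_j)$, put
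$$
\lambda_j:=\max_{|\alpha|>|\beta|}\big|c^{(j)}_{\alpha\beta}\big|^{1/(|\alpha|-|\beta|)},
\qquad R_j:=\lambda_j^{-1}(S_j'-m_j).
$$
Here $\lambda_j>0$, since the ideals in $X_0$ are not radical, and $\lambda_j\to0$.

The coordinates of weight $0$ of $\I(R_j)$ converge to those of $\I_0$. Its coordinates of positive weight have maximum modulus $1$. So along a subsequence, $\I(R_j)$ converges to some $\J\in X\setminus X_0$ with $\pi(\J)=\I_0$. By Lemma~\ref{choice}, $R_j$ converges to a set $R$ of $N$ distinct points which is $p$-regular for every $p$.

Fix $p$ and $i\in\{1,2,3\}$. The jet maps on $P_{D_p-1}$ at $R_j$ converge to the jet map at $R$, which is onto. So for large $j$ there is a bounded sequence $Q_j\in P_{D_p-1}$ such that $z_i^{D_p}-Q_j$ vanishes to order at least $p$ on $R_j$. The polynomials
$$
h_j(z):=(z_i-m_{j,i})^{D_p}-\lambda_j^{D_p}\,Q_j\!\left(\frac{z'-m_j}{\lambda_j}\right)
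$$
vanish to order at least $p$ on $S_j$. They converge to $z_i^{D_p}$, because $\deg Q_j<D_p$. By Lemma~\ref{lower},
$$
\Big(1+\frac2p\Big)\,s\log|z_i|\le g+O(1),\qquad i=1,2,3.
$$

For $i\ge4$ we have $z_i\in\I$, so (D2) and Lemma~\ref{lower} give $\log|z_i|\le g+O(1)$. Altogether, $(1+2/p)\,G_\K\le g+O(1)$ near $0$, for every $p$. Since $e(\K)=s^3=N$, both $G_\K$ and $g$ belong to $\mathcal P_N$. Lemma~\ref{dom} gives $g=G_\K$. \qed

\end{document}
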